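# Congruence of applicative bisimilarity with negative premises and effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** For first-order languages in ntyft format, bisimilarity is a congruence as soon as the negative premises are stratified. For higher-order languages, the general congruence theorems for applicative bisimilarity require the rules to be either monotone or structurally recursive. We prove a theorem that requires neither. Our format allows variable binding, substitution, lookahead, monadic effects and non-monotone tests, and applicative bisimilarity is a congruence whenever the specification remains stratified after a choice operator is adjoined. In particular, the classical stratification criterion is valid for all higher-order languages in the format that already have choice. We show that it is false without choice. The weaker classical criterion, completeness, suffices with choice and no lookahead, and fails if either condition is dropped. Applications include Howe's format with effects and probabilistic λ-calculi with nested inference. We also answer a question of Rondogiannis and Symeonidou on higher-order logic programs.

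**Keywords:** operational semantics; applicative bisimilarity; Howe's method; negative premises; effects.

## 1. Introduction

### 1.1. Motivation

A rule format lets one read congruence of bisimilarity off the rules of a language. For first-order languages the ntyft format is very liberal. Rules may have negative premises, and they may have *lookahead*, meaning that a premise inspects the result of another one. Bisimilarity is a congruence provided that negation is stratified [Gro93], or more generally that the specification is complete [BG96, FG96].

For higher-order languages and applicative bisimilarity [Abr90], there are two families of general results. Those based on Howe's method [How96], such as the theorem of Hirschowitz and Lafont [HL22], cover big-step rules with lookahead, but only monotone ones. Higher-order GSOS [GMS+23] covers non-monotone rules, but only when they define the semantics by recursion on terms. A language that combines big-step evaluation with negation as failure, or with normalisation of a distribution, belongs to neither family.

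This paper determines how much of the first-order theory of negative premises survives at higher order. We work over an arbitrary continuous monad with a relator. This also provides, for syntax given by binding signatures, the common generalisation of Howe's format and of the effectful theorem of [DGL17] that is asked for in [HL22, §1.3].

### 1.2. Overview

A rule will be a small program, which may evaluate terms, perform effects and run *tests*. A test observes the *shape* of a behaviour, for example whether a set of transitions is empty, or the total mass of a measure. A stratification ranks the evaluations so that ordinary premises do not increase the rank and tests decrease it. It is *static* if it does so for all instances of the rules, as in [Gro93].

Our main result, Theorem 5.2, says that **applicative bisimilarity is a congruence whenever the stratification extends to terms containing formal choices $M\oplus N$**. The hypothesis mentions neither bisimilarity nor the model. For ordinary transition systems we obtain the following picture of when congruence is guaranteed.

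| | without choice | with choice, no lookahead | with choice and lookahead |
|---|---|---|---|
| statically stratified | no (Theorem 2.1) | yes (Corollary 5.4) | yes (Corollary 5.4) |
| complete | no (Theorem 2.1) | yes (Theorem 8.1) | no (Theorem 8.2) |

### 1.3. Related work

The frameworks of [HL22, HL23] treat positive rules. Dal Lago, Gavazzo and Levy [DGL17] treat arbitrary effects in one fixed λ-calculus, and our axioms on monads and relators come from them. Urbat [Urb25] gives a fibrational theorem for monotone, continuous rules. Our theorem goes beyond these by allowing non-monotone rules, but it does not contain them in all respects. We use sorted binding signatures rather than general base categories, we do not treat distances, and we do not treat the arbitrary behaviour functors of [GMS+23].

Two ingredients of our proof are borrowed. The first is the symmetry of the transitive closure of Howe's relation [How96, Pit11]. The second is the view, taken in [HL22], of Howe's relation as a free algebra of derivations. Our contribution is to read these derivations as terms with choice, and to show that symmetry can be proved without raising their rank. Tests on total weight appear in the first-order format of [KS13].

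The formats of [Ber98, MGR05] treat higher-order processes through first-order syntax with terms as labels, and the latter allows negative premises. Van Glabbeek [Gla17] studies the recursion binder, and obtains congruence under it for positive rules. Middelburg [Mid01] states a congruence theorem for meaningful specifications with binders and negative premises. We have not compared definitions in detail. However, Theorem 2.1 rules out such a statement whenever premises may substitute terms into abstractions and abstractions are compared on closed arguments.

Our counterexamples are inspired by one of Rondogiannis and Symeonidou [RS17], in which pointwise equal functions have different fixed points. Theirs relies on a cycle through negation, and they ask whether one exists under local stratification. We answer this in §8.3.

### 1.4. Plan

In §2 we explain the difficulty and give the first counterexample. We define bisimilarity in §3 and specifications in §4. The main theorem is stated in §5, applied in §6 and proved in §7. We treat complete specifications in §8, and conclude in §9.

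### 1.5. Notation and preliminaries

We write $R;S$ for relational composition in diagrammatic order, and $\mathrm{id}_W$ for $\{(w,w)\mid w\in W\}$.

**Syntax.** Fix a set of sorts. A *valence* has the form $(s_1,\dots,s_n)s$, and an *arity* is a finite list of valences. A signature gives each operator an arity and a result sort. Terms are finite and well sorted, and are taken in a finite context of variables, up to α-equivalence. An *abstraction* of the above valence is $x_1\dots x_n.e$, with $x_i$ of sort $s_i$ and $e$ of sort $s$. A *tuple* of a given arity is a list of abstractions of the corresponding valences. Operators are applied to tuples.

A *schema* is a term or tuple without free variables that may contain metavariable applications $\mathsf k(t_1,\dots,t_n)$. An *instantiation* $\theta$ maps metavariables to closed abstractions. If $\theta(\mathsf k)=\vec x.e$, then $\mathsf k(\vec t\,)[\theta]=e[\vec t[\theta]/\vec x]$.

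**Effects.** Fix a monad $(T,\eta,\gg\!=)$ on sets. We assume that each $TX$ is an ω-cpo with least element $\bot$, and that $\gg\!=$ is ω-continuous in both arguments. Fix also a *relator* $\Gamma$, which lifts each $R\subseteq X\times Y$ to $\Gamma R\subseteq TX\times TY$, subject to the following.

- **(Γ1)** $\Gamma$ is monotone, $\mathrm{id}\subseteq\Gamma\,\mathrm{id}$, and $\Gamma R;\Gamma S\subseteq\Gamma(R;S)$.
- **(Γ2)** If $x\,R\,y$, then $\eta x\ \Gamma R\ \eta y$. If $u\ \Gamma R\ v$, and $f(x)\ \Gamma S\ g(y)$ whenever $x\,R\,y$, then $(u\gg\!=f)\ \Gamma S\ (v\gg\!=g)$.
- **(Γ3)** Each set $\{u\mid u\ \Gamma R\ v\}$ contains $\bot$ and is closed under suprema of ω-chains.

By (Γ1), $\Gamma(X\times X)$ is a preorder on $TX$. The *shape* $|u|$ of $u\in TX$ is its class under the induced equivalence.

**Example 1.1.** For the powerset monad $\mathcal P$, let $u\ \Gamma R\ v$ mean that each element of $u$ is related to some element of $v$. The shape of a set records whether it is empty.

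**Example 1.2.** Let $\mathcal WX$ consist of the countably supported maps $X\to[0,\infty]$, viewed as measures. Let $u\ \Gamma R\ v$ mean that $u(U)\le v(R[U])$ for all $U\subseteq X$. The shape is the total mass.

Only the second half of (Γ2) needs an argument. Put $\varphi(x)=f(x)(U)$ and $\psi(y)=g(y)(S[U])$. Then $R[\{\varphi>z\}]\subseteq\{\psi>z\}$, so $u\{\varphi>z\}\le v\{\psi>z\}$, and we integrate over $z\ge0$.

Further examples are given in [DGL17].

## 2. Overview by example

### 2.1. Howe's method and negation

Howe's method builds a compatible relation $H$ containing bisimilarity. It then shows, by induction on derivations, that if $P\,H\,Q$ then $Q$ can match the transitions of $P$. A negative premise demands information in the other direction: if $P$ has no transition, then neither has $Q$.

One can lead $Q$ back to $P$ by a chain of $H$-steps. But the intermediate terms mix parts of $P$ with parts of $Q$, and a stratification gives no bound on their ranks. The next example shows that this obstacle is real.

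### 2.2. A stratified counterexample

Take two sorts $A$ and $B$, operators $f,g\colon A\to B$, and binders $\mu_0,\mu_1\colon(A)B\to A$. Both sorts carry predicates $a_i$ and $b_i$, for $i\in\{0,1\}$. We call $i$ the *phase*. There are no other transitions, so closed terms of the same sort are bisimilar iff they satisfy the same predicates. The rules, for $i\in\{0,1\}$ and $l\in\{a,b\}$, are

$$
\frac{\mathsf z\models b_i}{f(\mathsf z)\models b_i}\qquad
\frac{\mathsf z\not\models b_i}{f(\mathsf z)\models a_i}\qquad
\frac{\mathsf z\models a_i}{g(\mathsf z)\models a_i}\qquad
\frac{\mathsf z\not\models a_i}{g(\mathsf z)\models b_i}
$$

$$
\frac{\mathsf k(\mu_{1-i}x.\mathsf k(x))\models l_{1-i}}{\mu_ix.\mathsf k(x)\models l_i}\qquad
\frac{}{\mu_ix.\mathsf k(x)\models a_{1-i}}\,.
$$

**Theorem 2.1.** *This finite specification has no lookahead and is statically stratified. The terms $f(P)$ and $g(P)$ are bisimilar for every closed $P$, but $\mu_0x.f(x)$ and $\mu_0x.g(x)$ are not.*

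*Proof.* A query, that is, a closed term with a predicate, has at most one premise. It therefore determines a path of queries. The terms and phases along this path do not depend on the letter $a$ or $b$. Call a pair of a term and a phase *final* if it has the form $(\mu_jx.e,\,1-j)$; the path stops there. Call it *cyclic* if it has the form $(\mu_jx.h(x),\,j)$ with $h\in\{f,g\}$.

We claim that every path meets a final or a cyclic pair. We may start at sort $A$. A closed term $e_1$ of this sort has the form

$$e_k=\mu_{i_k}x_k.h_k(e_{k+1})\quad(1\le k\le m),\qquad e_{m+1}=x_d\quad(1\le d\le m).$$

Suppose that no final pair is met. The path then visits closed instances of $e_1,\dots,e_m$ with phases $i_1,\dots,i_m$, so $i_{k+1}=1-i_k$ for $k<m$. Next it reaches the term substituted for $x_d$, which is an instance of $\mu_{1-i_d}x_d.h_d(e_{d+1})$. The phase there must be $1-i_d$. If $d<m$, then two steps later the path reaches an instance of $e_{d+1}$ with phase $i_d=1-i_{d+1}$, which is final. Hence $d=m$, and the pair reached is cyclic.

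From a cyclic pair with $h=f$, only $b$-queries and positive steps occur after the first passage through $f$. The case $h=g$ is symmetric. So each path has finitely many negative steps, and their number is a static stratification.

Now we show that every closed term satisfies exactly one of $a_i$ and $b_i$, for each $i$.

- At a final pair, only $a$ holds.
- At a cyclic pair with $h=f$, the $b$-query starts an endless positive path, so it fails. The $a$-query reduces to the negation of such a query, so it holds.
- At a cyclic pair with $h=g$, only $b$ holds, symmetrically.

If $P$ satisfies exactly one of $a_i,b_i$, then $f(P)$ and $g(P)$ satisfy exactly that same one. The property therefore propagates backwards along paths. It follows that $f(P)$ and $g(P)$ always satisfy the same predicates. Finally, $\mu_0x.f(x)\models a_0$, whereas $\mu_0x.g(x)\not\models a_0$. ∎

### 2.3. What choice detects

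Adjoin a choice operator and consider $M_i=\mu_ix.(f(x)\oplus g(x))$. Through $f$, the query $(M_0,a_0)$ depends negatively on $(M_1,b_1)$. Through $g$, the latter depends negatively on $(M_0,a_0)$. So the extended specification has a negative cycle, which the original syntax could not express. The main theorem says that congruence holds when adjoining choice reveals no infinite descent through negation.

## 3. Transition systems and bisimilarity

Fix a signature and a set of *labels*. Each label $a$ has a sort and an *output arity*, and $\mathrm{Out}_a$ denotes the set of closed tuples of that arity. Predicates are the labels whose output arity is empty. A *query* is a pair $(P,a)$, where $P$ is a closed term of the sort of $a$.

**Definition 3.1.** A *transition system* $\gamma$ assigns to each query $(P,a)$ an element $\gamma(P,a)\in T(\mathrm{Out}_a)$.

Let $R$ be a sorted relation on closed terms. Its *open extension* $R^\circ$ relates $e$ and $e'$ if $e[\sigma]\,R\,e'[\sigma]$ for all closing substitutions $\sigma$. It applies to abstractions through their bodies, and to tuples componentwise. It is closed under substitution.

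**Definition 3.2.** A relation $R$ is a *simulation* if $P\,R\,Q$ implies $\gamma(P,a)\ \Gamma(R^\circ)\ \gamma(Q,a)$ for all labels $a$ of the right sort. *Applicative bisimilarity* $\sim$ is the union of all symmetric simulations. It is a *congruence* if $\sim^\circ$ is preserved by every operator, binders included.

By (Γ1), $\sim$ is both a simulation and an equivalence. For $T=\mathcal P$, the relation $\sim^\circ$ is the substitution-closed bisimilarity of [HL22].

## 4. Specifications and their models

### 4.1. Rules

**Definition 4.1.** *Rule bodies* are the well-founded, possibly infinitely branching, trees generated by

$$
p\ ::=\ \mathsf{return}\ t\ \mid\ \vec{\mathsf y}\leftarrow(t,b);\,p\ \mid\ i\leftarrow c;\,p_i\ \mid\ \mathsf{test}\,(t_j,b_j)_{j\in J};\,p_\sigma .
$$

- A *premise* $\vec{\mathsf y}\leftarrow(t,b)$ binds fresh metavariables, of the output arity of $b$.
- An *effect* consists of some $c\in TI$, with one continuation for each $i\in I$.
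- A *test* has one continuation for each family $\sigma=(\sigma_j)_{j\in J}$ of shapes.

Schemas mention only the metavariables in scope. A *specification* $\mathcal S$ gives a body $p_{o,a}$ for each operator $o$ and each label $a$ of its result sort. This body uses metavariables $\vec{\mathsf x}$ for the arguments of $o$, and returns tuples of the output arity of $a$.

An *oracle* $\delta$ assigns a shape to each query. Given $\gamma$ and $\delta$, we interpret bodies by

$$
\begin{aligned}
[\![\mathsf{return}\ t]\!]^{\gamma,\delta}\theta&=\eta(t[\theta]),\\
[\![\vec{\mathsf y}\leftarrow(t,b);p]\!]^{\gamma,\delta}\theta&=\gamma(t[\theta],b)\gg\!=\big(u\mapsto[\![p]\!]^{\gamma,\delta}(\theta,\vec{\mathsf y}\mapsto u)\big),\\
[\![i\leftarrow c;p_i]\!]^{\gamma,\delta}\theta&=c\gg\!=\big(i\mapsto[\![p_i]\!]^{\gamma,\delta}\theta\big),\\
[\![\mathsf{test}\,(t_j,b_j)_j;p_\sigma]\!]^{\gamma,\delta}\theta&=[\![p_\sigma]\!]^{\gamma,\delta}\theta,\quad\text{where }\sigma_j=\delta(t_j[\theta],b_j).
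\end{aligned}
$$

Put $\Phi_\delta(\gamma)(o(u),a)=[\![p_{o,a}]\!]^{\gamma,\delta}(\vec{\mathsf x}\mapsto u)$. By induction on bodies, $\Phi_\delta$ is ω-continuous. Its least fixed point is $L_\delta=\sup_nL_\delta^n$, where $L^n_\delta=\Phi_\delta^n(\bot)$.

**Definition 4.2.** A *model* of $\mathcal S$ is a transition system $\gamma$ such that $\gamma=L_{|\gamma|}$.

**Example 4.3.** Let $T=\mathcal P$. An *inference rule* has a conclusion $o(\vec{\mathsf x})\xrightarrow{a}t$, a finite list of positive premises $t_i\xrightarrow{b_i}\vec{\mathsf y}_i$, and any set of negative premises. The $\vec{\mathsf y}_i$ are fresh, each $t_i$ mentions only $\vec{\mathsf x}$ and earlier $\vec{\mathsf y}_j$, and no other metavariables occur in the rule.

The corresponding body runs the positive premises, tests the negative ones, and then returns $t$ or fails. Failure is the effect $\bot\in T\emptyset$. A set $I$ of rules for the same $o$ and $a$ is combined by the effect $I\in\mathcal PI$. Models are then the usual stable models.

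### 4.2. Stratifications

Suppose that each query $q$ is given an ordinal $\mathrm{rk}(q)$ and a set $O(q)$ of outputs. The latter is meant to bound the possible results of $q$. For an ordinal $\alpha$ and a set $W$ of tuples, we define when $(p,\theta)$ *respects* $(\alpha,W)$, by recursion on $p$.

- For $\mathsf{return}\ t$, we require $t[\theta]\in W$.
- For $\vec{\mathsf y}\leftarrow(t,b);p$, we require $\mathrm{rk}(t[\theta],b)\le\alpha$, and that $(p,(\theta,\vec{\mathsf y}\mapsto u))$ respect $(\alpha,W)$ for all $u\in O(t[\theta],b)$.
- For an effect, every $(p_i,\theta)$ must respect $(\alpha,W)$.
- For a test, we require $\mathrm{rk}(t_j[\theta],b_j)<\alpha$ for all $j$, and every $(p_\sigma,\theta)$ must respect $(\alpha,W)$.

**Definition 4.4.** The pair $(\mathrm{rk},O)$ is a *stratification* if it satisfies:

- **(S1)** For each query $q=(o(u),a)$, the pair $(p_{o,a},\vec{\mathsf x}\mapsto u)$ respects $(\mathrm{rk}(q),O(q))$.

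It is *static* if each $O(q)$ contains all outputs.

For inference rules, static stratifications are the stratifications of [Gro93] whose ranks do not depend on the targets of transitions.

**Lemma 4.5.** *Let $(\mathrm{rk},O)$ be a stratification. If $\delta$ and $\delta'$ agree on all queries of rank $<\alpha$, then $L_\delta(q)\ \Gamma(\mathrm{id}_{O(q)})\ L_{\delta'}(q)$ for all $q$ of rank $\le\alpha$.*

*Proof.* By (Γ3), it suffices to prove this with $L_\delta^n$ in place of $L_\delta$, and the case $n=0$ holds. Assume it for $n$. Since $L_{\delta'}$ is a fixed point of $\Phi_{\delta'}$, (S1) reduces the case $n+1$ to the following claim. If $(p,\theta)$ respects $(\beta,W)$ with $\beta\le\alpha$, then

$$[\![p]\!]^{L^n_\delta,\delta}\theta\ \ \Gamma(\mathrm{id}_W)\ \ [\![p]\!]^{L_{\delta'},\delta'}\theta .$$

We use induction on $p$. A return is handled by (Γ2). For a premise, the hypothesis on $n$ applies to the query, the hypothesis on $p$ applies at each output in its bound, and (Γ2) combines them. An effect is treated in the same way, using $c\ \Gamma(\mathrm{id})\ c$. Tested queries have rank $<\alpha$, so both sides take the same branch. ∎

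**Proposition 4.6.** *A stratified specification has a unique model $\gamma$. Moreover, $\gamma(q)\ \Gamma(\mathrm{id}_{O(q)})\ \gamma(q)$ for every query $q$.*

*Proof.* Models correspond to oracles satisfying $\delta=|L_\delta|$. By the lemma, used in both directions, $|L_\delta(q)|$ depends only on the values of $\delta$ at ranks below $\mathrm{rk}(q)$. The equation thus has a unique solution, by transfinite recursion. The second statement is the lemma with $\delta'=\delta$. ∎

## 5. Stratification with choice

### 5.1. The main theorem

*Mixed terms* are the terms over the signature extended with a binary operator $\oplus$ at each sort. Terms without $\oplus$ are *pure*. Let $\sqsubseteq$ be the least preorder on mixed terms that is preserved by all operators, including $\oplus$, and satisfies

$$M\sqsubseteq M\oplus N,\qquad M\oplus N\sqsubseteq N\oplus M.$$

Thus $N\sqsubseteq M$ means that $N$ is obtained from $M$ by discarding and swapping alternatives. We put $(\vec x.M)\oplus(\vec x.N)=\vec x.(M\oplus N)$, and extend $\oplus$ to tuples componentwise.

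**Definition 5.1.** A *choice stratification* assigns an ordinal $\mathrm{rk}(M,a)$ and a set $O(M,a)$ of closed mixed output tuples to each mixed query. It must satisfy (S1) for the original operators applied to mixed arguments, together with:

- **(S2)** If $N\sqsubseteq M$, then $\mathrm{rk}(N,a)\le\mathrm{rk}(M,a)$ and $O(N,a)\subseteq O(M,a)$.
- **(S3)** Each $O(M,a)$ is closed under $\oplus$.

Restricting a choice stratification to pure queries and pure outputs gives a stratification. Models and bisimilarity still concern pure terms only.

**Theorem 5.2.** *If a specification has a choice stratification, then it has a unique model, in which applicative bisimilarity is a congruence.*

*Proof sketch (the full proof is in §7).* We represent a derivation in Howe's relation by a mixed term $M$, whose left and right alternatives give the two related terms. The simulation property is proved by induction on the rank of $M$. To pass a test, we need to reverse a derivation of smaller rank. This can be done by a chain of derivations that lie below it for $\sqsubseteq$. By (S2), the induction hypothesis applies to all of them. ∎

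### 5.2. Adjoining a choice operator

In the static case, monotonicity of ranks need not be checked. Call a binary operator a *choice operator* if its body at each label $a$ is

$$i\leftarrow c;\ \vec{\mathsf y}\leftarrow(\mathsf x_i,a);\ \mathsf{return}\ \vec{\mathsf y}$$

for some $c\in T\{1,2\}$. For $T=\mathcal P$ we take $c=\{1,2\}$. We say that $\mathcal S$ *has choice* if each sort has such an operator. Let $\mathcal S^\oplus$ be the extension of $\mathcal S$ in which $\oplus$ is a choice operator.

**Proposition 5.3.** *$\mathcal S$ has a static choice stratification iff $\mathcal S^\oplus$ has a static stratification.*

*Proof.* The forward direction follows from (S2). For the converse, form a graph on mixed queries as follows.

- There are positive edges from $(M_1\oplus M_2,a)$ to each $(M_i,a)$.
- There is an edge from $(o(u),a)$ to $(t[\theta],b)$ for each $(t,b)$ occurring in $p_{o,a}$ and each mixed instantiation $\theta$, extending $\vec{\mathsf x}\mapsto u$, of the metavariables in scope there. It is positive for a premise and negative for a test.

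Write $q\succ q'$ if some path from $q$ to $q'$ contains a negative edge. By hypothesis, $\succ$ is well founded. The rank $\mathrm{rk}(q)=\sup\{\mathrm{rk}(q')+1\mid q\succ q'\}$ satisfies (S1), so only its monotonicity remains to be proved.

Define $\preceq$ inductively by four rules:

1. $x\preceq x$.
2. $o(u)\preceq o(v)$ if $u\preceq v$ componentwise, for $o$ an original operator.
3. $N\preceq M_1\oplus M_2$ if $N\preceq M_i$ for some $i$.
4. $N_1\oplus N_2\preceq M$ if $N_1\preceq M$ and $N_2\preceq M$.

This relation is preserved by $\oplus$, is reflexive, and contains the generators of $\sqsubseteq$. So its transitive closure contains $\sqsubseteq$. By induction on derivations, it is preserved by substitution of related terms. Hence $\theta\preceq\theta'$ implies $t[\theta]\preceq t[\theta']$.

Suppose that $N\preceq M$ are closed, and take an edge $(N,a)\to(N',b)$. We claim that there is a path from $(M,a)$ to some $(M',b)$ with $N'\preceq M'$, which contains a negative edge if the given edge is negative. Use induction on the derivation of $N\preceq M$. For rule 2, take the same occurrence in the body, with the same values for the metavariables other than $\vec{\mathsf x}$. For rule 3, first move to $M_i$. For rule 4, the edge is positive and the empty path will do.

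Consequently, $(N,a)\succ(N',b)$ implies $(M,a)\succ(M',b)$ for some $M'\succeq N'$. Induction on $\mathrm{rk}(M,a)$ gives $\mathrm{rk}(N',b)\le\mathrm{rk}(M',b)<\mathrm{rk}(M,a)$, and so $\mathrm{rk}(N,a)\le\mathrm{rk}(M,a)$. ∎

**Corollary 5.4.** *If $\mathcal S$ has choice and is statically stratified, then applicative bisimilarity is a congruence.*

*Proof.* Replacing $\oplus$ by the choice operators of $\mathcal S$ commutes with instantiation. The given ranks therefore pull back to a static stratification of $\mathcal S^\oplus$. Apply Proposition 5.3 and Theorem 5.2. ∎

## 6. Applications

### 6.1. A syntactic format

Call $\mathcal S$ *layered* if each label $a$ has an ordinal level $\mathrm{lv}(a)$, its bodies mention no label of higher level, and each level is of one of two kinds.

- At a *positive* level, tests mention only lower levels.
- At a *structural* level, every premise or test on that same level concerns an argument $\mathsf x_i$ that binds no variable.

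**Corollary 6.1.** *Applicative bisimilarity is a congruence for every layered specification.*

*Proof.* Let $O$ contain all outputs. Put $\mathrm{rk}(M,a)=\omega\cdot\mathrm{lv}(a)$ at positive levels, and $\mathrm{rk}(M,a)=\omega\cdot\mathrm{lv}(a)+\mathrm{size}(M)$ at structural ones. Then (S1) is immediate, and size is monotone for $\sqsubseteq$. ∎

A single structural level gives GSOS-style rules with binders, as in higher-order process calculi with priorities. A single positive level allows all test-free bodies. These include the rigid rules into which [HL22] translates Howe's format, since such a rule is a list of premises with fresh targets followed by a return. They may now also use arbitrary effects.

### 6.2. Effects and nested inference

Take a sort of values and a sort of computations. A label $\mathsf{ap}$ on values outputs an abstraction from values to computations. A label $\mathsf{ev}$ on computations outputs a value. Abbreviate $\mathsf y\leftarrow(t,\mathsf{ev});\mathsf{return}\ \mathsf y$ to $\mathsf{run}\ t$. The call-by-value calculus of [DGL17] is specified as follows, with $c\in T\{1,\dots,n\}$.

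| operator | label | body |
|---|---|---|
| $\lambda(\mathsf k)$ | $\mathsf{ap}$ | $\mathsf{return}\ \mathsf k$ |
| $\mathsf{val}(\mathsf x)$ | $\mathsf{ev}$ | $\mathsf{return}\ \mathsf x$ |
| $\mathsf{app}(\mathsf x_1,\mathsf x_2)$ | $\mathsf{ev}$ | $\mathsf k\leftarrow(\mathsf x_1,\mathsf{ap});\ \mathsf{run}\ \mathsf k(\mathsf x_2)$ |
| $\mathsf{let}(\mathsf x,\mathsf k)$ | $\mathsf{ev}$ | $\mathsf y\leftarrow(\mathsf x,\mathsf{ev});\ \mathsf{run}\ \mathsf k(\mathsf y)$ |
| $\mathsf{op}_c(\mathsf x_1,\dots,\mathsf x_n)$ | $\mathsf{ev}$ | $i\leftarrow c;\ \mathsf{run}\ \mathsf x_i$ |

For $T=\mathcal W$, the operators $\mathsf{op}_c$ express sampling and scoring. We add an inference operator $\mathsf{norm}(\mathsf x)$, in the spirit of [SYW+16]. Its body tests the mass $m$ of $(\mathsf x,\mathsf{ev})$. If $0<m<\infty$, it performs the effect $1/m\in\mathcal W1$ and runs $\mathsf x$; otherwise it fails. This rule is not monotone, because adding weight to one outcome lowers the weight of the others.

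Unrestricted recursion through $\mathsf{norm}$ is not stratified. There are two natural remedies, and both fall under Theorem 5.2.

**Budgets.** Keep the calculus untyped, and replace $\mathsf{ev}$ by labels $\mathsf{ev}_n$, where $n$ bounds the nesting of inference. At $\mathsf{ev}_{n+1}$, the operator $\mathsf{norm}$ tests and runs its argument at $\mathsf{ev}_n$. At $\mathsf{ev}_0$ it fails. The other rules keep $n$ fixed. This specification is layered, with $\mathrm{lv}(\mathsf{ev}_n)=n$ and $\mathrm{lv}(\mathsf{ap})=0$.

**Types.** Alternatively, use simple types over $\mathsf{nat}$, without any budget. Add numerals, distinguished by predicates $\mathsf{is}_n$. A rule reads a numeral $\mathsf x$ by drawing $n$ from the counting measure and running the premise $(\mathsf x,\mathsf{is}_n)$. Add arithmetic computations, conditionals, and an unbounded loop $\mathsf{loop}(\mathsf k,\mathsf x)$ on naturals. The loop returns $\mathsf x$ if it is even. Otherwise it evaluates $\mathsf k(\mathsf x)$ to $\mathsf y$ and runs $\mathsf{loop}(\mathsf k,\mathsf y)$.

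No static stratification exists here, since the metavariable $\mathsf k$ in the rule for application ranges over all abstractions. Output bounds solve the problem.

**Proposition 6.2.** *Applicative bisimilarity is a congruence for the typed calculus with loops and nested inference.*

*Proof.* Let $D_{\mathsf{nat}}=\{*\}$, and let $D_{\sigma\to\tau}$ consist of the monotone maps $D_\sigma\to\mathbb N\times D_\tau$. These are join-semilattices with least elements. We interpret mixed values of type $\sigma$ in $D_\sigma$, and mixed computations in $\mathbb N\times D_\sigma$, monotonically in their free variables. Write $\langle M\rangle$ for the interpretation.

Abstraction and application have their usual meaning. The operators $\oplus$ and $\mathsf{op}_c$, and conditionals, take the join of their branches. Numerals denote $*$ and arithmetic computations denote $(0,*)$. If $\langle M\rangle=(m,d)$ and $\langle k\rangle(d)=(n,d')$, put

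$$\langle\mathsf{norm}(M)\rangle=(m+1,d),\qquad\langle\mathsf{let}(M,k)\rangle=(\max(m,n),d').$$

Finally, put $\langle\mathsf{val}(V)\rangle=(0,\langle V\rangle)$ and $\langle\mathsf{loop}(k,V)\rangle=\langle k\rangle(*)$.

For $\langle M\rangle=(m,d)$, define $\mathrm{rk}(M,\mathsf{ev})=m$ and $O(M,\mathsf{ev})=\{V\mid\langle V\rangle\le d\}$. Queries on values have rank $0$, with $O(V,\mathsf{ap})=\{k\mid\langle k\rangle\le\langle V\rangle\}$ and $O(V,\mathsf{is}_n)=\{()\}$.

The interpretation commutes with substitution and all its clauses are monotone, which gives (S1) rule by rule. For instance, $k\in O(V,\mathsf{ap})$ gives $\langle k(V')\rangle\le\langle\mathsf{app}(V,V')\rangle$. A loop calls itself at the same rank. The only test, in $\mathsf{norm}$, goes from rank $m+1$ to rank $m$. Conditions (S2) and (S3) hold because $\oplus$ is a join. ∎

## 7. Congruence of applicative bisimilarity

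We now prove Theorem 5.2. Fix a model $\gamma$, and write $\delta=|\gamma|$ and $\gamma^n=L^n_\delta$.

### 7.1. Howe derivations as mixed terms

Define maps $\ell$ and $r$ from mixed to pure terms. They fix variables, commute with the original operators, and satisfy

$$\ell(M\oplus N)=\ell M,\qquad r(M\oplus N)=rN.$$

They commute with substitution and instantiation, and $\ell M,rM\sqsubseteq M$.

**Definition 7.1.** A mixed term is *coherent* if each of its subterms $M_1\oplus M_2$ satisfies $rM_1\sim^\circ rM_2$, in the context of that subterm. The same notion applies to tuples and instantiations. The *Howe relation* $H$ consists of the pairs $(\ell M,rM)$ with $M$ coherent.

**Lemma 7.2.** *Coherent terms are closed under substitution of coherent terms. If $\theta$ is coherent and $t$ is a pure schema, then $t[\theta]$ is coherent. The relation $H$ contains $\sim^\circ$ and is preserved by operators and by substitution.*

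*Proof.* An occurrence of $\oplus$ in $M[\sigma]$ comes either from $\sigma$ or from a subterm $M_1\oplus M_2$ of $M$. In the first case its condition is only weakened to a larger context. In the second case the condition reads $(rM_1)[r\sigma]\sim^\circ(rM_2)[r\sigma]$. Both hold because $\sim^\circ$ is closed under substitution. The statement about schemas follows by induction on $t$.

If $e\sim^\circ e'$, then $e\oplus e'$ witnesses $e\,H\,e'$. Applying an original operator to coherent arguments gives a coherent term. ∎

The next lemma refines the usual symmetry argument by recording where the intermediate derivations lie.

**Lemma 7.3 (Reversal).** *For every coherent $M$, there are pure terms $rM=P_0,\dots,P_k=\ell M$ and coherent terms $N_1,\dots,N_k\sqsubseteq M$ such that $\ell N_i=P_{i-1}$ and $rN_i=P_i$. Each $N_i$ contains exactly one $\oplus$.*

*Proof.* We use induction on $M$. For a variable, take $k=0$.

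For $M=M_1\oplus M_2$, start with $N_1=rM_2\oplus rM_1$. This term is coherent because $\sim$ is symmetric, and $N_1\sqsubseteq M_2\oplus M_1\sqsubseteq M$. It leads from $rM$ to $rM_1$. Continue with the chain for $M_1\sqsubseteq M$.

For $M=o(M_1,\dots,M_n)$, concatenate, for $j=1,\dots,n$, the chains

$$o(\ell M_1,\dots,\ell M_{j-1},\,N,\,rM_{j+1},\dots,rM_n),$$

where $N$ runs through the chain for $M_j$, formed under its binders. ∎

### 7.2. Simulation property

Fix a choice stratification. For a set $W$ of mixed tuples, put

$$H_W=\{(\ell N,rN)\mid N\in W\text{ is coherent}\}\subseteq H.$$

**Lemma 7.4.** *For every closed coherent $M$ and every label $a$ of its sort,*

$$\gamma(\ell M,a)\ \ \Gamma(H_{O(M,a)})\ \ \gamma(rM,a).$$

*Proof.* We prove this for all queries of rank $\le\alpha$, by induction on $\alpha$.

*Step 1: tests agree below $\alpha$.* Let $M$ be closed and coherent, with $\mathrm{rk}(M,b)<\alpha$. Let $\top$ be the full relation on $\mathrm{Out}_b$. The induction hypothesis gives $\gamma(\ell M,b)\ \Gamma\top\ \gamma(rM,b)$.

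By (S2), the terms $N_i$ of Lemma 7.3 also satisfy $\mathrm{rk}(N_i,b)<\alpha$. Applying the induction hypothesis to each of them and composing by (Γ1), we get $\gamma(rM,b)\ \Gamma\top\ \gamma(\ell M,b)$. Hence

$$\delta(\ell M,b)=\delta(rM,b).\tag{1}$$

By (Γ3), it now suffices to prove, for all $n$ and all closed coherent $M$ with $\mathrm{rk}(M,a)\le\alpha$, that

$$\gamma^n(\ell M,a)\ \ \Gamma(H_{O(M,a)})\ \ \gamma(rM,a).\tag{2}$$

This holds for $n=0$. Assume it for $n$.

*Step 2: bodies.* We claim that if $\theta$ is coherent and $(p,\theta)$ respects $(\beta,W)$ with $\beta\le\alpha$, then

$$[\![p]\!]^{\gamma^n,\delta}(\ell\theta)\ \ \Gamma(H_W)\ \ [\![p]\!]^{\gamma,\delta}(r\theta).$$

We use induction on $p$. All instances $t[\theta]$ below are coherent, by Lemma 7.2.

- For $\mathsf{return}\ t$, the tuple $t[\theta]\in W$ witnesses $t[\ell\theta]\ H_W\ t[r\theta]$. Apply (Γ2).
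- For a premise $(t,b)$, (2) relates the two results by $\Gamma(H_{O(t[\theta],b)})$. Each pair in $H_{O(t[\theta],b)}$ has a coherent witness $N\in O(t[\theta],b)$. The hypothesis on the continuation, at $(\theta,\vec{\mathsf y}\mapsto N)$, relates its two values by $\Gamma(H_W)$. Apply (Γ2).
- For an effect, use $c\ \Gamma(\mathrm{id})\ c$, the hypotheses on the $p_i$, and (Γ2).
- For a test, every tested query has rank $<\alpha$. By (1), both sides select the same continuation, to which the hypothesis applies.

*Step 3: terms.* We prove (2) for $n+1$ by induction on $M$. If $M=o(u)$, it follows from (S1), Step 2 and $\gamma=\Phi_\delta(\gamma)$.

Let $M=M_1\oplus M_2$. Then $\mathrm{rk}(M_1,a)\le\alpha$ by (S2). Let $W$ be the set of pure tuples in $O(rM_2,a)$. We have

$$
\gamma^{n+1}(\ell M_1,a)\ \ \Gamma(H_{O(M_1,a)})\ \ \gamma(rM_1,a)\ \ \Gamma(\sim^\circ)\ \ \gamma(rM_2,a)\ \ \Gamma(\mathrm{id}_W)\ \ \gamma(rM_2,a).
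$$

The three links come from the hypothesis on $M_1$, coherence of $M$, and Proposition 4.6. By (Γ1), it remains to show that

$$H_{O(M_1,a)}\,;\,{\sim^\circ}\,;\,\mathrm{id}_W\ \subseteq\ H_{O(M,a)}.$$

A pair on the left has the form $(\ell N,u)$, where $N\in O(M_1,a)$ is coherent, $u\in W$, and $rN\sim^\circ u$. The tuple $N\oplus u$ is coherent, with projections $\ell N$ and $u$. Since $M_1\sqsubseteq M$ and $rM_2\sqsubseteq M$, it belongs to $O(M,a)$ by (S2) and (S3). ∎

### 7.3. End of the proof

*Proof of Theorem 5.2.* The model exists and is unique by Proposition 4.6. Let $E$ be the reflexive transitive closure of $H$ on closed terms. It is symmetric by Lemma 7.3. By Lemma 7.2 we have $H\subseteq E^\circ$, and $E^\circ$ is a preorder. So Lemma 7.4 and (Γ1) show that $E$ is a simulation, whence $E\subseteq{\sim}$. Therefore

$${\sim^\circ}\subseteq H\subseteq E^\circ\subseteq{\sim^\circ}.$$

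Thus $\sim^\circ$ equals $H$, which is preserved by all operators. ∎

The argument also gives an exact criterion that needs no stratification. Call $\sim$ *adequate* if $|\gamma(C[e],a)|=|\gamma(C[e'],a)|$ whenever $e\sim^\circ e'$ and $C$ is a one-hole context closing them. This says that $\sim$ is sound for contextual equivalence, with shapes as observations.

**Proposition 7.5.** *In any model of any specification, $\sim$ is a congruence iff it is adequate.*

*Proof.* Bisimilar terms have the same shapes, so a congruence is adequate.

Conversely, each $N_i$ in Lemma 7.3 has the form $C[e\oplus e']$ with $e\sim^\circ e'$. Adequacy therefore gives (1) for all closed coherent $M$. Steps 2 and 3 used ranks only to ensure that (1) applied to the tests they met. So they now prove (2) for all closed coherent $M$, with $O$ containing all outputs; the last link in Step 3 is then just reflexivity. The proof of Theorem 5.2 concludes as before. ∎

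## 8. Complete specifications

In this section $T=\mathcal P$, and specifications consist of inference rules as in Example 4.3.

For a set $U$ of queries, grant exactly the negative premises about queries outside $U$. Let $\Psi(U)$ be the set of queries that then have a derivable transition. The map $\Psi$ is antitone, and its fixed points correspond to models. The specification is *complete* if the least and greatest fixed points of $\Psi^2$ coincide. This is the alternating fixed point formulation of two-valuedness of the well-founded model [VG93, Gla17]. Statically stratified specifications are complete, by induction on ranks, so Theorem 2.1 already shows that completeness alone is not enough.

### 8.1. Rules without lookahead

A specification has *no lookahead* if the sources of its premises mention only the arguments $\vec{\mathsf x}$. They may still substitute into these arguments, as recursion does.

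**Theorem 8.1.** *Suppose that $\mathcal S$ has no lookahead and that $\mathcal S^\oplus$ is complete. Then $\mathcal S$ has a unique model, in which applicative bisimilarity is a congruence. This applies in particular if $\mathcal S$ has no lookahead, has choice, and is complete.*

*Proof.* Let $\Psi$ be the operator of $\mathcal S^\oplus$. Without lookahead, targets do not affect which rules apply. So $\Psi(U)$ is the least set containing the conclusion query of each rule instance whose positive premise queries are in $\Psi(U)$ and whose negative ones are outside $U$.

Let $\mathcal Q$ be a set of queries closed under passing to premises. Then $\Psi(U)\cap\mathcal Q$ depends only on $U\cap\mathcal Q$. Define $\Psi_{\mathcal Q}(U)=\Psi(U)\cap\mathcal Q$ for $U\subseteq\mathcal Q$. The transfinite iterates of $\Psi^2_{\mathcal Q}$, from below and from above, are the intersections with $\mathcal Q$ of those of $\Psi^2$. Hence $\Psi_{\mathcal Q}^2$ has exactly one fixed point, and therefore so does $\Psi_{\mathcal Q}$. Taking the pure queries for $\mathcal Q$ gives the unique model $\gamma$ of $\mathcal S$.

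Now call a mixed term *bicoherent* if each subterm $M_1\oplus M_2$ satisfies both $\ell M_1\sim^\circ\ell M_2$ and $rM_1\sim^\circ rM_2$. As in Lemma 7.2, this property is preserved by instantiation. So the set $\mathcal Q$ of queries on closed bicoherent terms is closed under passing to premises. We claim that

$$U_\ell=\{(M,a)\in\mathcal Q\mid\gamma(\ell M,a)\ne\emptyset\}$$

is a fixed point of $\Psi_{\mathcal Q}$.

For $\Psi_{\mathcal Q}(U_\ell)\subseteq U_\ell$, use induction on derivations. An instance of an original rule is sent by $\ell$ to an instance whose premises hold in $\gamma$. A rule for $\oplus$ is handled by $\ell M_i\sim\ell(M_1\oplus M_2)$.

For the reverse inclusion, use induction on a derivation of a transition of $\ell M$, with an inner induction on $M$. If $M=M_1\oplus M_2$, select $M_1$. Otherwise apply the same rule to $M$. Its positive premises hold by the induction hypothesis, and its negative premises hold by definition of $U_\ell$.

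Symmetrically, $U_r$ is a fixed point, so $U_\ell=U_r$. Applied to the terms $C[e\oplus e']$ with $e\sim^\circ e'$, this equality says that $\sim$ is adequate. We conclude by Proposition 7.5.

For the last statement, let $h$ replace $\oplus$ by the choice operators of $\mathcal S$. Rule instances for $(M,a)$ correspond exactly to those for $(hM,a)$. So inverse image under $h$ commutes with the two operators $\Psi$, as well as with unions and intersections. It therefore transports completeness from $\mathcal S$ to $\mathcal S^\oplus$. ∎

### 8.2. Rules with lookahead

**Theorem 8.2.** *There is a finite, complete specification with choice for which applicative bisimilarity is not a congruence.*

*Proof.* Take sorts $A$ and $C$, each with a choice operator. Add operators $f,g\colon A\to A$, constants $F,G$ of sort $C$, and $\mathsf{fix}\colon C\to A$. The sort $A$ has predicates $a$ and $b$. The sort $C$ has one label, with axioms

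$$F\to(x.f(x),\,F),\qquad G\to(x.g(x),\,G).$$

The remaining rules, for $l\in\{a,b\}$ and $h\in\{f,g\}$, are

$$
\frac{\mathsf z\models l}{h(\mathsf z)\models l}\qquad
\frac{\mathsf z\not\models b}{f(\mathsf z)\models a}\qquad
\frac{\mathsf z\not\models a}{g(\mathsf z)\models b}\qquad
\frac{\mathsf c\to(\mathsf k,\mathsf c')\quad\mathsf k(\mathsf{fix}(\mathsf c'))\models l}{\mathsf{fix}(\mathsf c)\models l}\,.
$$

Transitions at sort $C$ involve no negation. Whichever negative premises are granted, $\mathsf{fix}(F)\models b$ could only be derived from itself. So it is false in the well-founded model, and $\mathsf{fix}(F)\models a$ is true. Symmetrically, $\mathsf{fix}(G)$ satisfies $b$ and not $a$. Any $\mathsf{fix}(c)$ depends only on $f(\mathsf{fix}(F))$ and $g(\mathsf{fix}(G))$. Every other closed term of sort $A$ is decided by structural induction. The specification is thus complete.

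The same induction shows that each closed $P$ of sort $A$ satisfies at least one of $a$ and $b$. It follows that $f(P)$ and $g(P)$ satisfy exactly the predicates of $P$. Hence $f(x)\sim^\circ g(x)$, and adding $(F,G)$ and $(G,F)$ to $\sim$ gives a symmetric simulation. So $F\sim G$, while $\mathsf{fix}(F)\not\sim\mathsf{fix}(G)$. ∎

Here the first premise of $\mathsf{fix}$ resolves a choice between $F$ and $G$ before the recursion starts, which hides the negative cycle. Condition (S3) exposes it by mixing the outputs again.

### 8.3. Higher-order logic programs

Rondogiannis and Symeonidou [RS17] interpret a simply typed logic program by the well-founded model of its ground instantiation. They compare ground terms by relations $\cong$. At the type $o$ of propositions, $\cong$ is equality of truth values. At a function type, $d\cong d'$ means that $d\,e\cong d'\,e'$ whenever $e\cong e'$. The model is *extensional* if $\cong$ is reflexive.

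They prove extensionality for stratified programs. They leave open the case of *locally stratified* programs, those whose ground instantiation is stratified.

**Theorem 8.3.** *Some locally stratified higher-order logic program has a non-extensional well-founded model.*

*Proof.* Let $B=o\to o\to o$ and $A=B\to o$. Take constants `left`, `right` of type $B$, `neg` of type $o\to o$, `f`, `g` of type $A\to A$, and `fix` of type $(A\to A)\to A$, with the clauses

```
left X Y  ← X        f Z S   ← S (neg (Z right)) (Z right)
right X Y ← Y        g Z S   ← S (Z left) (neg (Z left))
neg X     ← ¬X       fix K S ← K (fix K) S
```

The only ground terms of type $B$ are `left` and `right`, and the only ones of type $A\to A$ are `f` and `g`. Those of type $A$ arise from `fix f` and `fix g` by applying `f` and `g`.

To each such $Z$ we assign a pair $(m,n)$, giving the ranks of `Z left` and `Z right`. Assign $(1,0)$ to `fix f` and $(0,1)$ to `fix g`. If $Z$ has $(m,n)$, assign $(n+1,n)$ to `f Z` and $(m,m+1)$ to `g Z`. Let `left X Y` and `right X Y` have the ranks of `X` and `Y` respectively, and let `neg` add one. In every ground clause, a positive body has the same rank as the head, and a negated atom has smaller rank. So the program is locally stratified.

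The atom `fix f right` can only be derived from itself, so it is false, and `fix f left` is true. For `fix g` the values are exchanged. By induction on $Z$, exactly one of `Z left` and `Z right` is true, and both `f Z` and `g Z` take the same values as $Z$. Hence `f` $\cong$ `g`. But `left` $\cong$ `left`, and `fix f left` and `fix g left` have different values. So `fix` $\not\cong$ `fix`. ∎

## 9. Conclusion

We have proved congruence of applicative bisimilarity for rules that combine binding, lookahead, effects and non-monotone tests. The classical conditions on negation do not suffice by themselves. Stratification does suffice once it extends to terms with choice, because these terms are the derivations of Howe's relation.

Several questions remain. We have not determined whether the existence of a static choice stratification is decidable for finite specifications. Our tests observe shapes, and cannot impose a premise of the same rank on all results of a lower one. Levy's counterexample for McCarthy's amb [Lev07] indicates that such universal premises need further restrictions. Finally, it would be useful to carry Lemma 7.3 over to the presheaf setting of [HL22] and to the behavioural distances of [Urb25].
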